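\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cB}{\mathcal B}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title{Lyapunov exponents of random matrix products have no closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the semigroups of invertible real matrices on which the Lyapunov exponents of finitely supported i.i.d.\ products are given by a formula in the probability weights. If the Zariski closure is amenable, the exponents are piecewise linear. Otherwise the semigroup contains six matrices whose Lyapunov spectrum is not differentially algebraic.

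For $2\times2$ matrices we prove more. On every non-elementary semigroup, and for every $m$, the top exponent is not a finite composition of differentially algebraic functions and arbitrary analytic functions of $m$ variables. We also show that for almost every finite family of positive matrices the top exponent satisfies no algebraic partial differential equation in the weights. The results apply to intersections of translated Cantor sets and to random three-term recurrences.
\end{abstract}

\section{Introduction}

Let $S=(g_1,\dots,g_q)$ be a list of real $d\times d$ matrices. Draw $X_1,X_2,\dots$ independently from $S$ with weights $p=(p_1,\dots,p_q)$. The \textbf{top Lyapunov exponent} is
\[
\lambda(p)=\lim_{n\to\infty}\frac1n\,\mathbb E\log\|X_1\cdots X_n\|.
\]
Kingman \cite{Kin} singled out the calculation of such constants as the leading open problem of subadditive ergodic theory. One may read this as a request for an algorithm, or as a request for a formula.

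For positive matrices the first request has good answers. Pollicott \cite{Pol} obtained rapidly convergent approximations from a Fredholm determinant, and Jurga--Morris \cite{JM} made the error bounds effective. Alibabaei \cite{Ali} wrote $\lambda$ in the $2\times2$ case as a Neumann series in an infinite matrix, and deduced a polynomial-time algorithm.

Finite formulas are known in special situations, notably for triangular matrices and for certain continuous distributions \cite{CN,CLTT}. If one matrix has rank one, $\lambda$ is an explicit infinite series \cite{Pin,LR}. The hardness results of Tsitsiklis--Blondel \cite{TB} concern algorithms that take the matrices as input. They leave open whether a particular semigroup, such as $\mathrm{SL}_2(\Z)$, is solvable in terms of suitable special functions.

In this paper we answer the second request, for formulas in the weights. In every dimension, the semigroups that admit a differentially algebraic formula are exactly the amenable ones, and there the formula is piecewise linear (Theorem \ref{thm2}). One might hope to do better by introducing new special functions. In dimension two we show that no collection of analytic functions in a bounded number of variables suffices (Theorem \ref{thm1}). We know of no earlier results of this kind for a prescribed semigroup of invertible matrices.

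Our method of counting independent derivatives goes back to Hilbert and to Ostrowski's work on Dirichlet series \cite{Ost}. Testing solvability through the poles of a coefficient in an auxiliary variable is familiar from lattice models \cite{Gut}. The new step is a change of coordinates on the simplex of weights, which makes the gaps between consecutive rare matrices behave as if each had its own parameter.

The rest of this section states the results and two applications. Section \ref{sec2} develops the change of coordinates. Sections \ref{sec3}, \ref{sec4} and \ref{sec5} prove the three theorems, and Section \ref{sec6} describes what remains open. The appendix records two standard analyticity statements.

\subsection{Preliminaries}

Write $\Delta_S$ for the open simplex of weights, with coordinates $p_1,\dots,p_{q-1}$. For invertible matrices, $\lambda=\lambda_1\ge\dots\ge\lambda_d$ denotes the Lyapunov spectrum.

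Let $f$ be analytic on a connected open set. We write $t_K(f)$ for the transcendence degree over $\C$ of the field generated by the partial derivatives of $f$ of order at most $K$. The function is \textbf{differentially algebraic} if $t_K(f)$ is bounded in $K$. Algebraic, elementary, Liouvillian, holonomic and elliptic functions have this property, as do the Painlev\'e transcendents.

We say that $f$ has a \textbf{closed form of width $m$} if, on some non-empty open set, it is a finite composition of
\begin{enumerate}
\item differentially algebraic functions of any number of variables, and
\item arbitrary analytic functions of at most $m$ variables.
\end{enumerate}
Thus width $1$ allows $\Gamma$, $\zeta$ and every one-variable $q$-series. Width $4$ allows ${}_2F_1(a,b;c;z)$ as a function of all its arguments.

A semigroup $\Gamma\subset\GL_d(\R)$ is \textbf{strongly irreducible} if it preserves no finite union of non-zero proper subspaces. Let $\mathbf G$ be its Zariski closure and $\mathbf G^0$ the Zariski identity component. We call $\Gamma$ \textbf{amenable} if $\mathbf G^0$ acts on each of its composition factors in $\R^d$ by similarities of some inner product. This is the usual criterion for amenability of the Lie group $\mathbf G$.

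For $d=2$, non-amenable means \textbf{non-elementary}, that is, strongly irreducible and unbounded modulo scalars. A matrix is \textbf{proximal} if it has a simple eigenvalue that is larger in modulus than all the others.

\subsection{Main results}

\begin{theorem}\label{thm1}
Let $\Gamma\subset\GL_2(\R)$ be a non-elementary semigroup, and let $m\ge0$. There is a list $S$ of $m+5$ elements of $\Gamma$ such that, for every finite list $S'$ in $\Gamma$ containing $S$, the function $\lambda$ on $\Delta_{S'}$ has no closed form of width $m$.

In particular, if $\Gamma$ is finitely generated and $n$ is large, this holds for the list of all words of length at most $n$ in the generators.
\end{theorem}

The number $m+5$ is optimal up to an additive constant, since on $m+1$ matrices $\lambda$ is itself a function of $m$ variables. In all dimensions we obtain a dichotomy in the spirit of the Tits alternative.

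\begin{theorem}\label{thm2}
Let $\Gamma\subset\GL_d(\R)$ be a semigroup.
\begin{enumerate}
\item If $\Gamma$ is amenable, then for every finite list $S$ in $\Gamma$ the exponents $\lambda_1,\dots,\lambda_d$ are the decreasing rearrangement of $d$ linear functions on $\Delta_S$.
\item Otherwise there is a list $S$ of at most six elements of $\Gamma$ such that $\lambda_1,\dots,\lambda_d$ are not all differentially algebraic on any non-empty open subset of $\Delta_S$. If $\Gamma$ is strongly irreducible, then $\lambda_1$ is not differentially algebraic on any such subset.
\end{enumerate}
\end{theorem}

These theorems hold for every semigroup, but they select the list inside it. For a typical list no selection is needed, and the conclusion is as strong as possible.

\begin{theorem}\label{thm3}
Let $d,q\ge2$. For Lebesgue-almost every list $S$ of $q$ positive $d\times d$ matrices, the coordinates $p_1,\dots,p_{q-1}$, the function $\lambda$ and all its partial derivatives are algebraically independent over $\C$. In particular, $\lambda$ has no closed form of width $q-2$.
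\end{theorem}

\subsection{Application I: Translated Cantor sets}

Let $K_1,K_2\subset\R/\Z$ be the Cantor sets with digit sets $D_1,D_2$ in base $b$. Kenyon--Peres \cite{KP} attach to them the matrices
\[
A_i(j,k)=\#\big((D_1+i+j)\cap(D_2+kb)\big)\qquad(0\le i<b,\ \ j,k\in\{0,1\}).
\]
When these are invertible, $\dim_{\rm H}((K_1+t)\cap K_2)=\lambda/\log b$ for almost every $t$, where $\lambda$ is taken at uniform weights. Non-uniform weights on words correspond to drawing the digits of $t$ in independent blocks.

\begin{proposition}\label{prop:cantor}
Suppose that $b=5$ and $D_1=D_2=\{0,1,3,4\}$, or that $b=4$, $D_1=\{0,1,3\}$ and $D_2=\{0,2,3\}$. Then the conclusion of Theorem \ref{thm1} holds for the semigroup generated by the $A_i$.
\end{proposition}

The first pair is the middle-fifth example of \cite{Ali}. The second is left untreated there.

\subsection{Application II: Three-term recurrences}

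A recurrence $x_{n+1}=ax_n+bx_{n-1}$, with $(a,b)$ drawn from finitely many pairs $(a_i,b_i)$ of positive numbers, grows at a rate governed by the matrices $M_i=\left(\begin{smallmatrix}0&1\\ b_i&a_i\end{smallmatrix}\right)$.

\begin{proposition}\label{prop:rec}
If the polynomials $x^2-a_ix-b_i$ have a common root, then $\lambda$ is piecewise linear on every finite list of words in the $M_i$. Otherwise the conclusion of Theorem \ref{thm1} holds for the semigroup generated by the $M_i$.
\end{proposition}

\section{Gap expansion, Definitions, and Basic Lemmas}\label{sec2}

\subsection{Heuristic explanation}

Suppose that a product consists mostly of powers of one matrix $A$, interrupted by a rare matrix $B$ of weight $\vep$. The coefficient of $\vep^{s+1}$ in $\lambda$ involves the numbers
\[
\log u(BA^{k_1}B\cdots A^{k_s}Bv),
\]
where $u$ and $v$ are the leading eigenvectors of $A$. They are summed against the renewal sequence of the exponents of $A$.

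If we allow the powers $A,\dots,A^{s+1}$, this renewal sequence is a combination of geometric sequences whose ratios $y_1,\dots,y_s$ can serve as coordinates. A formula for $\lambda$ then controls the generating function of these logarithms in $s$ independent variables. That function is meromorphic, and we show that its residues contain too many algebraically independent quantities.

\subsection{Basic lemmas}

For $X\subset\C^N$, let $\dim X$ be the dimension of its Zariski closure. If $f_1,\dots,f_N$ are analytic on a connected set $U$, their transcendence degree equals $\dim(f_1,\dots,f_N)(U)$. It is therefore unchanged by analytic continuation, and it does not increase under restriction or substitution.

\begin{lemma}\label{lem:growth}
If $f$ is analytic on a connected open set and has a closed form of width $m$, then $t_K(f)=O(K^m)$.
\end{lemma}

\begin{proof}
Let $f=F(f_1,\dots,f_r)$. The derivatives of $f$ of order at most $K$ are polynomials in those of the $f_i$ and in the functions $(\partial^\alpha F)(f_1,\dots,f_r)$ with $|\alpha|\le K$. Hence $t_K(f)\le t_K(F)+\sum_it_K(f_i)$. Each allowed $F$ has $t_K(F)=O(K^m)$, and we conclude by induction on the length of the formula.
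\end{proof}

\begin{lemma}\label{lem:persist}
Let $f_1,\dots,f_N$ be real or complex analytic on $U\times V$, with $U$ and $V$ connected and open. Suppose that the functions $f_i(\cdot,t)$ are algebraically dependent over $\C$ for a set of $t$ of positive measure. Then for some $D$ they satisfy a non-trivial relation of degree at most $D$ for every $t\in V$.
\end{lemma}

\begin{proof}
Let $M_1,\dots,M_J$ be the monomials of degree at most $D$ in the $f_i$. They are linearly dependent at $t$ exactly when $\det(M_a(x_b,t))_{a,b}=0$ for all $x_1,\dots,x_J\in U$. For some $D$ these analytic functions of $t$ all vanish on a set of positive measure, and so vanish identically.
\end{proof}

\subsection{The gap expansion}\label{sec:gap}

Fix $s\ge2$. Let $A\in\GL_d(\R)$ be diagonalizable over $\C$, with a simple eigenvalue $1$ and all other eigenvalues of modulus less than $1$. Write $A=\sum_\mu\mu\pi_\mu$ for its spectral decomposition, and write $\pi_1x=u(x)v$ with $u(v)=1$. Let $\cB$ be a finite set of real matrices with $u(Bv)=1$ for $B\in\cB$. We consider the list $S$ consisting of $A,A^2,\dots,A^{s+1}$ and the elements of $\cB$.

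We assume that every element of $S$ lies within $\delta$ of $\pi_1$, where $\delta$ is small in terms of $s$, $u$, $v$ and the $\pi_\mu$. In our applications this is achieved by the substitution
\begin{equation}\label{eq:sub}
A\mapsto A^N,\qquad B\mapsto A^NBA^N
\end{equation}
with $N$ large. Multiplying the matrices by non-zero scalars changes $\lambda$ by a linear function, so the normalizations above are harmless.

For a word $w=M_1\cdots M_n$ in $S$, put $Z(w)=u(M_1\cdots M_nv)$, and let $p^w$ be the product of the weights of its letters. The empty word has $Z=1$. For $n\ge2$ define
\begin{equation}\label{eq:kappa}
\kappa(w)=\log\frac{Z(M_1\cdots M_n)\,Z(M_2\cdots M_{n-1})}{Z(M_2\cdots M_n)\,Z(M_1\cdots M_{n-1})}.
\end{equation}
The next lemma is a word-by-word form of the telescoping series in \cite{Ali}.

\begin{lemma}\label{lem:series}
We have $Z(w)>0$, $|\kappa(w)|\le10^{-|w|}$ and
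\[
\lambda(p)=\sum_{|w|\ge2}p^w\kappa(w).
\]
Moreover, $\kappa(w)=0$ unless $w$ begins and ends with a letter of $\cB$.
\end{lemma}

\begin{proof}
For $\xi$ in the unit ball of $\ker u$, write
\[
M(v+\xi)=e^{\ell_M(\xi)}\big(v+f_M(\xi)\big),\qquad f_M(\xi)\in\ker u.
\]
Since $M(v+\xi)=v+O(\delta)$, the maps $\ell_M$ and $f_M$ have supremum norm and Lipschitz constant at most $1/10$. Also $\ell_M(0)=0$, and
\[
\kappa(w)=\ell_{M_1}(f_{M_2}\cdots f_{M_n}0)-\ell_{M_1}(f_{M_2}\cdots f_{M_{n-1}}0).
\]
This gives the bound on $\kappa$. It also gives the last assertion, because $\ell_M=0$ and $f_M(0)=0$ when $M$ is a power of $A$.

By telescoping, $\log Z(w)=\sum_{i<j}\kappa(M_i\cdots M_j)$. By contraction, $\|M_1\cdots M_n(v+\xi)\|$ is comparable to $Z(w)$, uniformly in $w$ and $\xi$. Hence so is $\|M_1\cdots M_n\|$. Take expectations, divide by $n$, and let $n\to\infty$.
\end{proof}

Thus $\lambda$ extends holomorphically to the convex set of complex weights with $\sum p_i=1$ and $\sum|p_i|<10$.

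For $k\in\N_0^r$ and $\mathbf B=(B_0,\dots,B_r)\in\cB^{r+1}$, put
\[
Z_{\mathbf B}(k)=u(B_0A^{k_1}B_1\cdots A^{k_r}B_rv).
\]
The central object is the symmetrized generating function
\[
G(y_1,\dots,y_s)=\sum_{k\in\N_0^s}y^k\sum_{\sigma\in\mathfrak S_s}\ \sum_{\mathbf B\in\cB^{s+1}}\log Z_{\mathbf B}(k_{\sigma(1)},\dots,k_{\sigma(s)}).
\]
Substitute $A^{k_i}=\sum_\mu\mu^{k_i}\pi_\mu$ into $Z_{\mathbf B}(k)$. The constant term is $1$ and all other coefficients are $O(\delta)$, so the logarithm has an absolutely convergent expansion. If $\mathcal M$ is the multiplicative monoid generated by the eigenvalues of $A$, we obtain
\begin{equation}\label{eq:mero}
G(y)=\sum_{\zeta\in\mathcal M^s}\frac{c(\zeta)}{(1-\zeta_1y_1)\cdots(1-\zeta_sy_s)},\qquad\sum_\zeta|c(\zeta)|<\infty.
\end{equation}
In particular, $G$ is meromorphic with simple poles in each variable.

\begin{proposition}\label{prop:gap}
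There are a polynomial $Q$ and functions $H_1,\dots,H_s$, holomorphic on the unit polydisc, with the following properties.
\begin{enumerate}
\item $Q$ is a non-zero constant times a product of factors $y_i$, $1-y_i$ and $y_i-y_j$.
\item $H_i$ is a polynomial in the variable $y_i$.
\item The function $\Phi=QG+H_1+\dots+H_s$ satisfies $t_K(\Phi)\le t_{K+s+1}(\lambda)+s+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give each element of $\cB$ the weight $\vep/\#\cB$. Define the weight $p_i$ of $A^i$ by
\[
1-\sum_{i=1}^{s+1}p_ix^i=\prod_{i=0}^s(1-y_ix),\qquad y_0=1-\frac{\vep}{(1-y_1)\cdots(1-y_s)}.
\]
Setting $x=1$ shows that the weights sum to $1$. Let $\Lambda(\vep,y_1,\dots,y_s)$ be the value of $\lambda$ at these weights. It is holomorphic near the origin.

The strings of powers of $A$ with total exponent $k$ have total weight
\[
[x^k]\prod_{i=0}^s\frac1{1-y_ix}=\sum_{i=0}^sw_iy_i^k,\qquad w_i=\frac{y_i^s}{\prod_{j\ne i}(y_i-y_j)},
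\]
provided the $y_i$ are distinct. By \eqref{eq:kappa}, the value of $\kappa$ on a word with first and last letters in $\cB$ depends only on its letters from $\cB$ and on the total exponents $k_1,\dots,k_r$ between them. Let $\bar\kappa(k)$ be its average over those letters.

Reading $A^k$ as $k$ copies of $A$ gives $|\bar\kappa(k)|\le10^{-|k|}$. Hence $C_r(y)=\sum_{k\in\N_0^r}y^k\bar\kappa(k)$ is holomorphic for $|y_i|<10$. Lemma \ref{lem:series} becomes
\begin{equation}\label{eq:Lambda}
\Lambda=\sum_{r\ge1}\vep^{r+1}\sum_{i_1,\dots,i_r=0}^sw_{i_1}\cdots w_{i_r}\,C_r(y_{i_1},\dots,y_{i_r}).
\end{equation}

Let $\Lambda_{s+1}(y)$ be the coefficient of $\vep^{s+1}$ in $\Lambda$. The terms of \eqref{eq:Lambda} in which $r=s$ and $(i_1,\dots,i_s)$ is a permutation of $(1,\dots,s)$ contribute
\[
(w_1\cdots w_s)\big|_{y_0=1}\ \sum_{\sigma\in\mathfrak S_s} C_s(y_{\sigma(1)},\dots,y_{\sigma(s)}).
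\]
Every other contribution is a finite sum of terms of one type: a rational function times a holomorphic function that omits at least one of $y_1,\dots,y_s$.

Three of the four factors in \eqref{eq:kappa} omit $k_1$ or $k_s$, because $u\circ A=u$ and $Av=v$. Hence the sum over $\sigma$ equals $(\#\cB)^{-s-1}G$, up to further terms of the same type.

All the denominators divide a power $\Pi^D$ of $\Pi=\prod_i(1-y_i)\prod_{i<j}(y_i-y_j)$. Therefore $\Phi=\Pi^D\Lambda_{s+1}$ has the stated form. Finally, the derivatives of $\Lambda$ lie in the field generated by $\vep,y_1,\dots,y_s$ and the derivatives of $\lambda$ of at most the same order. Restricting to $\vep=0$ proves (3).
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

We first record a special case of the independence criterion for first-order difference equations (see \cite{HS}), with a direct proof. For $0<\theta<1$ and $0<|\rho|<1$, put
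\[
E_\rho(z)=\sum_{l\ge0}\frac{z^l}{1-\rho\theta^l}=\sum_{j\ge0}\frac{\rho^j}{1-\theta^jz}.
\]

\begin{lemma}\label{lem:E}
If $\rho_i/\rho_j\notin\theta^{\Z}$ for $i\ne j$, then $E_{\rho_1},\dots,E_{\rho_N}$ are algebraically independent over $\C(z)$.
\end{lemma}

\begin{proof}
Suppose that $E=(E_{\rho_1},\dots,E_{\rho_N})$ is a minimal dependent family. Each $E_\rho$ has infinitely many poles, so $N\ge2$. The ideal of relations is generated by one irreducible $P\in\C(z)[X_1,\dots,X_N]$, and $\partial_iP(E)\ne0$ for every $i$.

Let $\sigma$ be the substitution $z\mapsto\theta z$. With $a=1/(1-z)$ we have $\sigma E_\rho=(E_\rho-a)/\rho$. Applying $\sigma$ to $P(E)=0$ gives a relation of the same degree, so
\[
P^\sigma\Big(\frac{X_1-a}{\rho_1},\dots,\frac{X_N-a}{\rho_N}\Big)=cP(X),\qquad c\in\C(z)^\times.
\]
Differentiating in $X_i$ yields $\sigma(\partial_iP(E))=c\rho_i\,\partial_iP(E)$. Hence $h=\partial_1P(E)/\partial_2P(E)$ satisfies $h(\theta z)=(\rho_1/\rho_2)h(z)$. The leading Laurent coefficient of $h$ at $0$ now shows that $\rho_1/\rho_2\in\theta^\Z$, a contradiction.
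\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $n=m+1$ and $s=m+3$.

\smallskip
\emph{Step 1: Choice of the matrices.}
A non-elementary semigroup contains a proximal element and is Zariski dense modulo scalars. The squares of its elements are then Zariski dense as well. After a change of basis and rescaling, $\Gamma$ therefore contains
\[
A=\begin{pmatrix}1&0\\0&\theta\end{pmatrix},\qquad B=\begin{pmatrix}1&\beta\\ \gamma&\eta\end{pmatrix},\qquad 0<\theta<1,\quad \beta\gamma\ne0,\quad \eta-\beta\gamma>0.
\]
By \eqref{eq:sub} we may assume that Section \ref{sec:gap} applies with $\cB=\{B\}$, that $\theta\le1/2$, and that $|\eta|,|\beta\gamma|\le1/100$. The list $S=(A,\dots,A^{s+1},B)$ has $m+5$ elements and generates a non-elementary semigroup.

Suppose that $\lambda$ has a closed form of width $m$ on $\Delta_{S'}$, where $S'\supset S$. By Lemma \ref{lem:analytic}(1), $\lambda$ continues analytically across the face $\Delta_S$. Lemma \ref{lem:growth} then gives $t_K(\lambda)=O(K^m)$ on $\Delta_S$.

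\smallskip
\emph{Step 2: An upper bound.}
Write $y'=(y_1,\dots,y_n)$, $z=y_{s-1}$ and $y=y_s$. In this step, ``coefficients'' means Taylor coefficients in $y'$ at $0$ of order at most $K$, regarded as functions of the remaining variables.

For $i\le n$, the function $H_i$ has $O(K^{n-1})=O(K^m)$ non-zero coefficients, since it is a polynomial in $y_i$. By Proposition \ref{prop:gap}, the coefficients of $QG+H_{s-1}+H_s$ therefore have transcendence degree $O(K^m)$.

Now fix a small $y$. The coefficients of $H_{s-1}$ become polynomials in $z$. Hence the coefficients of
\[
\Psi=(1-y)(1-\theta y)(QG+H_s)
\]
have transcendence degree at most $CK^m$ over $\C(z)$, with $C$ independent of $y$ and $K\ge1$.

By \eqref{eq:mero}, and because $H_s$ is a polynomial in $y$, these coefficients are holomorphic for $|z|<1$ and $|y|<\theta^{-2}$. Apply Lemma \ref{lem:persist} to $z$ together with any more than $CK^m$ of them. It shows that the same bound holds at $y=1/\theta$. There $H_s$ drops out, and $\Psi=\widetilde Q\,R$ with
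\[
\widetilde Q=(1-1/\theta)\,Q(y',z,1/\theta),\qquad R(y',z)=\lim_{y\to1/\theta}(1-\theta y)G.
\]

The polynomial $\widetilde Q$ is non-zero by Proposition \ref{prop:gap}(1). Let $D$ be its order of vanishing at $y'=0$. Multiplication by $\widetilde Q$ is an injective $\C(z)$-linear map from $K$-jets in $y'$ to $(K+D)$-jets. Writing $R=\sum_kR_k(z)(y')^k$, we conclude that
\begin{equation}\label{eq:upper}
\operatorname{trdeg}_{\C(z)}\{R_k:|k|\le K\}=O(K^m).
\end{equation}

\smallskip
\emph{Step 3: Computation of $R_k$.}
Let $Z(x_1,\dots,x_r)$ be the upper left entry of
\[
B\operatorname{diag}(1,x_1)B\cdots\operatorname{diag}(1,x_r)B.
\]
Define
\[
f(t)=\frac{1+\eta t}{1+\beta\gamma t},\qquad L(\varnothing)=1,\qquad L(x_1,\dots,x_r)=f\big(x_1L(x_2,\dots,x_r)\big).
\]
On $[0,1.1]$ the map $f$ has positive derivative and values in $[0.9,1.1]$. So $L\in[0.9,1.1]$ whenever all $x_i\in[0,1]$.

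By induction, the first column of the product above is proportional to $(1,\gamma L(x_1,\dots,x_r))^\top$, and its first row is proportional to $(1,\beta L(x_r,\dots,x_1))$. Cutting the product at position $a$ gives
\begin{equation}\label{eq:factor}
\frac{Z(x_1,\dots,x_r)}{Z(x_1,\dots,x_r)|_{x_a=0}}=1+\beta\gamma\,x_a\,L(x_{a-1},\dots,x_1)\,L(x_{a+1},\dots,x_r).
\end{equation}

Taking the residue at $y=1/\theta$ selects the coefficient of $x_a$ in $\log Z$, where $a$ is the position that carries the variable $y$. Hence
\[
R_k(z)=\sum_{l\ge0}z^l\sum\beta\gamma\,L(x_{a-1},\dots,x_1)\,L(x_{a+1},\dots,x_s).
\]
The inner sum runs over the $s!$ ways to choose a position $a$, to put $x_b=\theta^l$ in another position $b$, and to put $\theta^{k_1},\dots,\theta^{k_n}$ in the remaining positions.

Consider a term with $b>a$; the case $b<a$ is symmetric. The factor $L(x_{a+1},\dots,x_s)$ is a strictly increasing M\"obius function of $x_b\in[0,1]$, with denominator $Z(x_{a+1},\dots,x_s)$. By \eqref{eq:factor} its pole is at $1/\rho$, where
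\[
\rho=-\beta\gamma\,L(x_{b-1},\dots,x_{a+1})\,L(x_{b+1},\dots,x_s).
\]
This factor therefore equals $c_0+c_1/(1-\rho x_b)$ with $c_1\rho>0$, that is, with $\beta\gamma c_1<0$. Summing over $l$ gives
\begin{equation}\label{eq:Rk}
R_k(z)=\frac{c_k}{1-z}+\sum_{\rho\in Y_k}c_{k,\rho}E_\rho(z).
\end{equation}
Here $Y_k$ is the set of all the values of $\rho$ that occur, and every $c_{k,\rho}$ is negative. In particular no term cancels. We have $\#Y_k\le s!$ and $Y_k\subset-\beta\gamma\,[0.81,1.21]$.

\smallskip
\emph{Step 4: A lower bound.}
Since $\theta\le1/2$, distinct elements of $\bigcup_kY_k$ are distinct modulo $\theta^\Z$. By Lemma \ref{lem:E}, the corresponding functions $E_\rho$ are algebraically independent over $\C(z)$.

The choice $a=1$, $b=2$ shows that $Y_k$ contains $-\beta\gamma L(\theta^{k_1},\dots,\theta^{k_n})$. This number determines $k$. Indeed, $f$ is injective, and a product $\theta^{j}t$ with $j\in\N_0$ and $t\in[0.9,1.1]$ determines both $j$ and $t$. Hence $\bigcup_{|k|\le K}Y_k$ has at least $\binom{K+n}{n}$ elements.

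Choose indices $k$ with $|k|\le K$ one at a time, so that each $Y_k$ contains an element lying in none of the earlier sets. This can be done at least $\binom{K+n}n/s!$ times. The corresponding linear forms in \eqref{eq:Rk} are linearly independent, so these $R_k$ are algebraically independent over $\C(z)$. As $n=m+1$, this contradicts \eqref{eq:upper}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

We use the fact that the Lyapunov spectrum of block triangular matrices is the union of the spectra of the diagonal blocks \cite{FK,Hen}.

\subsection{The amenable case}

\begin{proof}[Proof of Theorem \ref{thm2}(1)]
Let $\mathbf H$ be the Zariski closure of the semigroup generated by $S$, and let $V$ be a composition factor for $\mathbf H$. By Clifford's theorem, $V=V_1\oplus\dots\oplus V_t$, where the $V_j$ are the isotypic components for $\mathbf H^0$ and are permuted transitively by $\mathbf H$.

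Since $\mathbf H^0\subset\mathbf G^0$, the group $\mathbf H^0$ acts on each $V_j$ by similarities. It has finite index in $\mathbf H$. Hence, for $g\in\mathbf H$, the singular values of $g:V_j\to gV_j$ are all comparable to $|\det(g|_{V_j})|^{1/\dim V_j}$, uniformly in $g$.

The random product moves $V_j$ along an irreducible Markov chain on $\{V_1,\dots,V_t\}$, whose stationary law is uniform. By the ergodic theorem, every exponent on $V$ equals
\[
\frac1{\dim V}\sum_ip_i\log|\det(g_i|_V)|.
\]
This is linear in $p$.
\end{proof}

\subsection{A multiplicative rank}

In higher dimension the residues no longer satisfy a first-order difference equation. We replace Lemma \ref{lem:E} by an arithmetic statement.

We use the unit equation theorem \cite{ESS}. It says that if $U\subset\C^\times$ is a subgroup of finite rank and $a_1,\dots,a_N\in\C^\times$, then $a_1x_1+\dots+a_Nx_N=1$ has only finitely many solutions in $U^N$ with no vanishing subsum.

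\begin{lemma}\label{lem:rank}
Let $\mu$ range over a finite subset of $\C^\times$ that generates a torsion-free group and consists of $1$ and numbers of modulus less than $1$. Let
\[
b_k=\sum_\mu\beta_\mu\mu^k,\qquad z_k=\sum_\mu\alpha_\mu\mu^k,
\]
where $\alpha_1\beta_1\ne0$ and the vectors $(\alpha_\mu)$ and $(\beta_\mu)$ are not proportional. Then, for every large $k_0$, the numbers $r_k=b_k/z_k$ with $k\ge k_0$ generate a group of infinite rank.
\end{lemma}

\begin{proof}
Suppose that the rank is finite. Split the non-zero terms of
\[
\sum_\mu\beta_\mu\mu^k-\sum_\mu\alpha_\mu r_k\mu^k=0
\]
into minimal vanishing subsums. Restrict to infinitely many $k$ that give the same splitting. By the unit equation theorem, the ratio of two terms in one subsum takes finitely many values.

For $\mu\ne\mu'$, the numbers $(\mu/\mu')^k$ are all distinct. So each subsum consists of exactly one term from each of the two sums. This gives a bijection $\mu\mapsto\mu^*$ between the supports of $\beta$ and $\alpha$, with
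\[
\beta_\mu\mu^k=\alpha_{\mu^*}r_k(\mu^*)^k.
\]
Since $r_k\to\beta_1/\alpha_1$, the equation for $\mu=1$ forces $1^*=1$ and $r_k=\beta_1/\alpha_1$. The other equations then force $\mu^*=\mu$ and $\beta_\mu=(\beta_1/\alpha_1)\alpha_\mu$. This contradicts the hypothesis.
\end{proof}

\subsection{The proximal case}

\begin{proposition}\label{prop:prox}
Let $d\ge2$, and let $\Gamma\subset\GL_d(\R)$ be an irreducible semigroup with Zariski connected closure that contains a proximal element. Then $\Gamma$ contains a list $S$ of at most six matrices for which $\lambda$ is analytic on $\Delta_S$ and not differentially algebraic.
\end{proposition}

\begin{proof}
\emph{Step 1: Choice of $A$.}
The proximal elements of $\Gamma$ are Zariski dense in $\mathbf G$ (see \cite{AMS,BQ}). The group $\mathbf G$ is connected and reductive, so its semisimple elements contain a non-empty Zariski open set. We may therefore choose $A\in\Gamma$ proximal and diagonalizable over $\C$. Normalize its leading eigenvalue to be $1$. After passing to a power, its eigenvalues generate a torsion-free group, which we regard as a lattice.

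The eigenvalues $\mu\ne1$ span a convex cone in the real vector space containing this lattice. The cone contains no line, because $\log|\mu|<0$. Choose an extreme ray, and let $\omega$ generate the lattice points on it. Then:
\begin{equation}\label{eq:ray}
\text{a product of eigenvalues is a power of $\omega$ only if each factor is.}
\end{equation}
Let $e_*\ge1$ be the largest integer for which $\omega^{e_*}$ is an eigenvalue, and put $\pi_*=\pi_{\omega^{e_*}}$.

\smallskip
\emph{Step 2: Choice of $\cB$.}
By irreducibility, the functions $B\mapsto\pi_*Bv$ and $B\mapsto u(Bw)$, for any non-zero $w\in\C^d$, do not vanish identically on $\Gamma$. Since $\mathbf G$ is an irreducible variety, we can avoid finitely many such zero sets at once.

We choose $B_2,B_1,B_0\in\Gamma$ in this order, each with $u(B_iv)\ne0$, and rescale so that $u(B_iv)=1$. We require in addition
\[
\pi_*B_2v\ne0,\qquad\beta_1:=u(B_1\pi_*B_2v)\ne0,\qquad u\big(B_0B_1(\pi_*B_2v-\beta_1v)\big)\ne0.
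\]
Put
\[
\beta_\mu=u(B_0\pi_\mu B_1\pi_*B_2v),\qquad\alpha_\mu=u(B_0\pi_\mu B_1v).
\]
Then $\alpha_1=1$, and the last requirement says that $\sum_\mu(\beta_\mu-\beta_1\alpha_\mu)\ne0$. So the hypotheses of Lemma \ref{lem:rank} hold.

The substitution \eqref{eq:sub} replaces $\omega$ by $\omega^N$. It multiplies $\alpha_\mu$ by $\mu^{2N}$ and $\beta_\mu$ by $\mu^{2N}\omega^{2Ne_*}$, so it preserves these hypotheses. We may thus assume that Section \ref{sec:gap} applies with $s=2$ and $\cB=\{B_0,B_1,B_2\}$. By Lemma \ref{lem:series}, $\lambda$ is analytic. Suppose that it is differentially algebraic.

\smallskip
\emph{Step 3: The residues lie in a variety of bounded dimension.}
Expand the identity $QG=\Phi-H_1-H_2$ in powers of $y_1$. The coefficients of $\Phi$ have finite transcendence degree. Only finitely many coefficients of $H_1$ are non-zero, and those of $H_2$ are polynomials in $y_2$.

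Write $G=\sum_kG_k(y_2)y_1^k$ and divide by $Q$. We find that all the $G_k$ together have a finite transcendence degree $T$. By \eqref{eq:mero},
\[
G_k(y)=\sum_{\zeta\in\mathcal M}\frac{c_k(\zeta)}{1-\zeta y}.
\]
For $K\ge0$, let $V_K\subset\C^{K+1}$ be the Zariski closure of the set of all scalar multiples of the vectors $(G_k(y))_{k\le K}$. Then $\dim V_K\le T+1$. Multiplying by $1-\zeta y$ and letting $y\to1/\zeta$ shows that
\begin{equation}\label{eq:VK}
(c_k(\zeta))_{k\le K}\in V_K\qquad\text{for every }\zeta\in\mathcal M.
\end{equation}

\smallskip
\emph{Step 4: The residues are power sums.}
We have $G_k(y)=\sum_ly^l\sum_F\log F(A^l)$. Here $F$ runs over the $2(\#\cB)^3$ linear forms
\[
X\mapsto u(BA^kB'XB''v),\qquad X\mapsto u(BXB'A^kB''v)\qquad(B,B',B''\in\cB).
\]
For each $F$, factor the polynomial
\[
F\Big(\pi_1+\sum_{e=1}^{e_*}x^e\pi_{\omega^e}\Big)=F(\pi_1)\prod_\rho(1-\rho x),
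\]
where $\pi_{\omega^e}=0$ if $\omega^e$ is not an eigenvalue. Let $Y_k$ be the multiset of all the non-zero numbers $\rho$ that occur as $F$ varies. It has at most $C=54e_*$ elements.

By \eqref{eq:ray}, the coefficient of $(\omega^j)^l$ in the expansion of $\log F(A^l)$ is the coefficient of $x^j$ in the logarithm of this polynomial. Hence
\begin{equation}\label{eq:power}
c_k(\omega^j)=-\frac1j\sum_{\rho\in Y_k}\rho^j\qquad(j\ge1).
\end{equation}

\smallskip
\emph{Step 5: Conclusion.}
Let $Y$ be the set of numbers that occur in $Y_0,\dots,Y_K$. The Zariski closure $\mathbf T$ of $\{(\rho^j)_{\rho\in Y}:j\ge1\}$ in $(\C^\times)^Y$ is an algebraic subgroup. Its dimension is the rank of the group generated by $Y$.

Consider the linear map
\[
(t_\rho)_{\rho\in Y}\longmapsto\Big(\sum_{\rho\in Y_k}\rho^it_\rho\Big)_{0\le i<C,\ k\le K}.
\]
It is injective, by Vandermonde's determinant. By \eqref{eq:VK} and \eqref{eq:power}, it maps $\mathbf T$ into $(V_K)^C$. The rank of the group generated by $Y$ is therefore at most $C(T+1)$, whatever $K$ is. So $\bigcup_kY_k$ generates a group of finite rank.

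Finally, take $F(X)=u(B_0A^kB_1XB_2v)$. In the notation of Lemma \ref{lem:rank}, $F(\pi_1)=z_k$ and $F(\pi_*)=b_k$. For large $k$, the product of the numbers $\rho$ attached to this $F$ is therefore $\pm b_k/z_k$. This contradicts Lemma \ref{lem:rank}.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm2}(2)]
The semigroup $\Gamma^0=\Gamma\cap\mathbf G^0$ is Zariski dense in $\mathbf G^0$. There is a composition factor $V$ for $\mathbf G^0$ on which $\Gamma^0$ does not act by similarities. Thus $\Gamma^0$ is strongly irreducible on $V$ and unbounded modulo scalars.

Let $r$ be the least rank of a non-zero limit $\pi$ of scalar multiples of elements of $\Gamma^0|_V$. Then $r<\dim V$. By \cite[Lemma 4.36]{BQ} and the semisimplicity of $\bigwedge^rV$, the lines $\bigwedge^r(\pi V)$ span an irreducible invariant subspace $W$ on which $\Gamma^0$ has proximal elements, and
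\[
\|g|_W\|\asymp\|g|_V\|^r\qquad(g\in\Gamma^0).
\]
We have $\dim W\ge2$, because $\pi V$ is not invariant.

Apply Proposition \ref{prop:prox} to $W$. It gives a list $S$ for which the top exponent $\lambda_V$ on $V$ is analytic on $\Delta_S$ and not differentially algebraic. If $\Gamma$ is strongly irreducible, then $V=\R^d$ and we are done.

In general, $\prod_i(\lambda_V-\lambda_i)=0$ on $\Delta_S$. If all the $\lambda_i$ are analytic on a connected open set, one of them therefore equals $\lambda_V$ there, and is not differentially algebraic.
\end{proof}

\section{Proof of Theorem \ref{thm3} and Applications}\label{sec5}

\subsection{Proof of Theorem \ref{thm3}}

Put $n=q-1$. By Lemma \ref{lem:analytic}(2), $\lambda$ is jointly analytic in the weights and the positive matrices, singular ones included.

Suppose that the theorem fails. Then some fixed finite collection of coordinates and derivatives is algebraically dependent for a set of lists of positive measure. By Lemma \ref{lem:persist}, it satisfies a relation of bounded degree for \emph{every} list of positive matrices. We test this on a curve of lists.

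Let $e_1=(1,\dots,1)^\top/\sqrt d$ and $e_2=(1,-1,0,\dots,0)^\top/\sqrt2$. Fix multiplicatively independent numbers $\theta_1,\dots,\theta_n\in(0,1/d)$. For small $t>0$ put
\[
g_i=e_1e_1^\top+\theta_ie_2e_2^\top\quad(i\le n),\qquad g_q=(e_1+te_2)(e_1+te_2)^\top.
\]
These matrices are positive, and $g_q$ has rank one. Cutting the product at the occurrences of $g_q$, as in \cite{Pin,LR}, gives
\[
\lambda(p,t)=(1-p_1-\dots-p_n)^2\sum_{\alpha\in\N_0^n}\frac{|\alpha|!}{\alpha!}\,p^\alpha\log(1+t^2\theta^\alpha).
\]
The functions $t\mapsto\log(1+t^2\theta^\alpha)$ have distinct branch points. Monodromy adds $2\pi i$ to each of them separately, so they are algebraically independent. Evaluating at $p=0$, we see that the functions $\partial_p^\alpha\lambda(p,t)$ with $|\alpha|\le K$ have transcendence degree $\binom{K+n}{n}$.

On the other hand, on a small interval of $t$ we can choose the coefficients of the relation to be analytic in $t$. They generate a finitely generated field $\mathbb K$, on which the derivations $\partial_{p_i}$ vanish. So $\lambda$ satisfies a non-trivial algebraic differential equation over $\mathbb K(p)$.

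Order the derivatives by total order and then lexicographically. Choose such an equation whose highest derivative $\partial^\alpha\lambda$ is as low as possible, and which has least degree in that derivative. Differentiating it expresses every $\partial^{\alpha+\beta}\lambda$ with $\beta\ne0$ rationally in lower derivatives.

Only $O(K^{n-1})$ multi-indices of size at most $K$ are not of this form. The transcendence degree above is therefore $O(K^{n-1})$, a contradiction. The last assertion of the theorem follows from Lemma \ref{lem:growth}. \qed

\subsection{Proof of Applications}

Consider a semigroup of invertible non-negative $2\times2$ matrices that contains a positive matrix. It is unbounded modulo scalars. A finite invariant set of lines must consist of eigenlines of the positive matrix. Only one of these meets the non-negative quadrant, so the two cannot be exchanged. Hence the semigroup is non-elementary unless it has a common eigenvector.

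\begin{proof}[Proof of Proposition \ref{prop:cantor}]
All the matrices are invertible in both cases. For $b=5$ we have $A_1=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ and $A_0=\left(\begin{smallmatrix}4&0\\2&1\end{smallmatrix}\right)$. Neither of the eigenvectors $(1,\pm1)^\top$ of $A_1$ is an eigenvector of $A_0$.

For $b=4$ we have $A_2=\left(\begin{smallmatrix}2&0\\1&2\end{smallmatrix}\right)$ and $A_3=\left(\begin{smallmatrix}1&2\\0&2\end{smallmatrix}\right)$. The product $A_2A_3$ is positive, and the only eigenline of $A_2$ is moved by $A_3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rec}]
The matrices $M_i^2$ are positive. The eigenlines of $M_i$ are spanned by the vectors $(1,x)^\top$ with $x^2=a_ix+b_i$. A common root makes the family triangular, and Theorem \ref{thm2}(1) applies. Otherwise the semigroup is non-elementary.
\end{proof}

\section{Generalizations and Limitations}\label{sec6}

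All our results concern $\lambda$ as a function of the weights. They do not show that any single value, such as the almost sure dimension in the middle-fifth example, is irrational. They also do not exclude a formula valid only at special weights.

Theorems \ref{thm1} and \ref{thm2} use several powers of one matrix. We have not proved that $\lambda$ is differentially transcendental for \emph{every} non-elementary pair of matrices. Theorem \ref{thm3} gives this for almost every positive pair.

We expect Theorem \ref{thm1} to hold for all strongly irreducible non-amenable semigroups in every dimension. Proposition \ref{prop:gap} is available in that generality. What is missing is a substitute for Lemma \ref{lem:E}, since Lemma \ref{lem:rank} gives unbounded rank but not growth of arbitrarily high polynomial order.

\appendix
\section{Appendix: Analyticity}

The following facts are standard; compare \cite{Rue,Per}.

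\begin{lemma}\label{lem:analytic}
\
\begin{enumerate}
\item Let $S'$ be a finite list in $\GL_2(\R)$, and let $p^0$ be a probability vector whose support generates a non-elementary semigroup. Then $\lambda$ agrees near $p^0$ with a holomorphic function of the weights, even if some entries of $p^0$ vanish.
\item For positive matrices, $\lambda$ is jointly analytic in the entries and the weights.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Le Page's theorem \cite[Chapter V]{BL}, the Markov operator of $p^0$ has $1$ as a simple isolated eigenvalue on a space of H\"older functions on the projective line. The operator depends linearly on $p$. Its normalized invariant functional $\nu_p$ is therefore holomorphic near $p^0$. So is Furstenberg's expression
\[
\sum_ip_i\int\log\frac{\|g_ix\|}{\|x\|}\,d\nu_p(x),
\]
which equals $\lambda(p)$ for probability vectors $p$ near $p^0$.

(2) Let $u$ be the sum of the coordinates and $v$ the barycentre of the standard simplex. Define $\ell_M$, $f_M$ and $\kappa$ as in Lemma \ref{lem:series}, and set $\kappa(M)=\ell_M(0)$ for single letters. The same telescoping gives $\lambda=\sum_{|w|\ge1}p^w\kappa(w)$.

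By Birkhoff's contraction theorem, there is $n_0$ such that all $n_0$-fold compositions of the $f_M$ have derivative of norm less than $1/4$ on the simplex. After a small complex perturbation of the matrices, these compositions still map a complex neighbourhood of the simplex into itself, with Lipschitz constant $1/2$. Hence $\kappa(w)=O(2^{-|w|/n_0})$, and the series converges uniformly for nearby complex matrices and weights.
\end{proof}

\end{document}
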